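\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}{Corollary}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\bf Singular values of differential scattering data\\ for perturbations of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines how many independent scattering experiments can detect an arbitrary change in an unknown medium. The two states of the medium are distinct, bounded, compactly supported potentials in $\R^n$, $n\geqslant 2$. Neither the states nor their difference is subject to any condition of sign, symmetry or smoothness. The main theorem shows that the singular values $s_j$ of the difference of the two far field operators satisfy $-\log s_j\asymp j^{1/(n-1)}\log j$ at every wavenumber outside a set of Hausdorff dimension zero. This is the order of decay of a sign-definite scatterer. It rules out an acceleration by cancellation, a question that had been settled for radial potentials in the Born approximation. The proof follows a large minor of the reactance operator from high frequencies down to the given one. For $n\geqslant3$, a second argument gives lower bounds with the exponent $1/(n-2)$ at every wavenumber, for both far field and boundary data. As a result, two distinct potentials never have data that differ by an operator of finite rank, and the Calder\'on problem remains logarithmically stable under errors of low rank and arbitrary size.
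\end{abstract}

\section{Introduction}

A common way to monitor a heterogeneous body is to repeat a scattering experiment and subtract the two datasets. What the difference can reveal is governed by its singular values: the number of those above the noise level is the number of independent illuminations that sense the change. At a fixed frequency these values decay rapidly, because the measurements are smoothing. This mechanism is well understood and underlies the exponential instability of the inverse problem~\cite{Mandache}. Bounds in the opposite direction are harder to obtain.

The uniqueness theorems of Sylvester and Uhlmann~\cite{SU}, Nachman~\cite{Nachman}, Novikov~\cite{Novikov} and Bukhgeim~\cite{Bukhgeim} say that the \emph{first} singular value is nonzero. The stability estimates of Alessandrini~\cite{Alessandrini}, Stefanov~\cite{Stefanov}, and H\"ahner and Hohage~\cite{HH} bound it from below. Information on the remaining ones has generally required additional structure, such as (a) a contrast of one sign, which gives the coercivity used in the factorization method~\cite{KG}, (b) a wavenumber that is not a transmission eigenvalue, which gives injectivity~\cite{CK}, or (c) a homogeneous tail at infinity, which gives a Weyl law~\cite{BY}. A localized change that raises the potential in some places and lowers it in others need not have any of these features. Two questions then arise. Can the opposite signs cancel so that the difference of the data has finite rank? If not, can they make its singular values decay essentially faster than in the sign-definite case?

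Both questions have been studied in the Born approximation, where the data form a Toeplitz operator on a space of solutions of an elliptic equation. Luecking's finite rank theorem for analytic functions~\cite{Luecking} was extended to harmonic functions by Alexandrov and Rozenblum~\cite{AR}, and to the Helmholtz equation in dimension $n\geqslant3$ by Rozenblum~\cite{Roz10}. The second question was taken up by Rozenblum in~\cite{Roz11}, which is the work closest to the present one. There, accelerated decay is excluded for compactly supported \emph{radial} symbols, by a method that rests on separation of variables. To our knowledge, the non-radial Helmholtz case has remained open even in the Born approximation, as have both questions for the exact data of two general potentials in dimension $n\geqslant 3$.

This study addresses the exact data, with multiple scattering included and with an arbitrary background. Let $F_1(k)$ and $F_2(k)$ be the far field operators of two distinct, bounded, compactly supported potentials. Theorem~\ref{main} establishes that
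\[
 \exp\big(-C j^{\frac1{n-1}}\log (j+1)\big)\ \leqslant\ s_j\big(F_1(k)-F_2(k)\big)\ \leqslant\ C\exp\big(-c\, j^{\frac1{n-1}}\log (j+1)\big)
\]
for all $j$, in every dimension $n\geqslant2$, and for all $k>0$ outside a set of Hausdorff dimension zero. This answers the second question at all such wavenumbers. For $n\geqslant 3$, Theorem~\ref{fixed} answers the first question at every wavenumber, in a quantitative form that also covers the Dirichlet-to-Neumann map.

More specifically, at a large wavenumber $N$ the difference of the data has about $N^{n-1}$ singular values that are only polynomially small, whatever the sign of the perturbation. This is a crude version of the high-energy asymptotics of Bulger and Pushnitski~\cite{BP}. The corresponding minor is extended to an entire function of $k$, whose growth is estimated as in Zworski's bound on the number of resonances~\cite{Zworski}. A minimum modulus estimate then carries the lower bound back to a fixed wavenumber. The exponent deteriorates by one factor $\log N$ on the way, which is precisely the factor present in the upper bound. Complex analysis in a parameter has been used to propagate lower bounds for resonances by Christiansen~\cite{Christiansen}; here the potentials are fixed and the parameter is the wavenumber. For the second theorem, the high-frequency waves are replaced by a whole family of complex geometrical optics solutions that share one exponential weight.

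Section~\ref{pre} describes the direct problem. Section~\ref{ops} introduces the scattering operators, and Section~\ref{prop} collects their properties. The main theorems are proved in Section~\ref{low}, and their consequences are drawn in Section~\ref{cons}.

\section{Preliminaries}\label{pre}

Let $n\geqslant2$, and let $B$ and $B'$ be the balls in $\R^n$ of radii $R$ and $2R$ about the origin. In state $i\in\{1,2\}$, waves of wavenumber $k$ satisfy
\begin{equation}\label{pde}
 (-\Delta+q_i-k^2)\,u=0 .
\end{equation}

\begin{assum}\label{A}
The potentials $q_1,q_2\in L^\infty(\R^n;\C)$ vanish outside $B$ and satisfy $\|q_i\|_\infty\leqslant M$. Their difference $V:=q_1-q_2$ does not vanish almost everywhere.
\end{assum}

The size of the change is measured by its $H^{-1}$ norm $\delta$, defined by
\[
 \delta^2:=\int_{\R^n}\frac{|\widehat V(\xi)|^2}{1+|\xi|^2}\dd\xi,\qquad \widehat V(\xi):=\int_{\R^n} e^{-\mathrm{i}x\cdot\xi}\,V(x)\dd x .
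\]
Note that $\delta$ is positive, and bounded above in terms of $n,R,M$. We write $\jk:=1+|k|$. The positive constants $c,C$ may change from line to line, and depend only on $n,R,M$ unless stated otherwise.

\paragraph*{Singular values.}
For a compact operator $T$ between Hilbert spaces, $s_j(T)$ is the distance from $T$ to the operators of rank less than $j$. We use the standard inequalities~\cite{Simon}
\begin{equation}\label{sv}
\begin{gathered}
 s_j(ATA')\leqslant\|A\|\,\|A'\|\,s_j(T),\\
 s_{j+l-1}(T+T')\leqslant s_j(T)+s_l(T'),\qquad s_{j+l-1}(TT')\leqslant s_j(T)\,s_l(T').
\end{gathered}
\end{equation}
For bounded $T$, let $\pi_m(T)$ be the norm of its $m$th exterior power. Then $\pi_m(TT')\leqslant\pi_m(T)\pi_m(T')$ and $\pi_m(T)\leqslant\|T\|^m$. Every $m\times m$ minor of $T$ with respect to two orthonormal systems has modulus at most $\pi_m(T)$. For compact $T$ one has $\pi_m(T)=s_1(T)\cdots s_m(T)$. Recall also that the embedding $H^1(B)\to L^2(B)$ has singular values $O(j^{-1/n})$.

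\paragraph*{Free resolvent.}
With $\nu:=n/2-1$, the outgoing fundamental solution of $-\Delta-k^2$ is
\[
 \Phi_k(x)=\frac{\mathrm i}{4}\Big(\frac{k}{2\pi|x|}\Big)^{\nu}H^{(1)}_\nu(k|x|).
\]
Let $R_0(k)$ denote convolution with $\Phi_k$, acting on $L^2(B)$. In every dimension and for every radius, it obeys the high-energy estimate~\cite[Appendix A]{Agmon}
\begin{equation}\label{agmon}
 \|R_0(k)\|_{L^2(B)\to H^s(B)}\leqslant C|k|^{s-1},\qquad s\in\{0,1\},\quad |k|\geqslant1,\quad 0\leqslant\arg k<\pi .
\end{equation}

\paragraph*{Wellposedness.}
An incident field $w$ generates the total field $u=(I+R_0(k)q_i)^{-1}w$ in $B$. We call $k>0$ \emph{regular} if this inverse exists for $i=1,2$. For real potentials every $k>0$ is regular, by Rellich's lemma and unique continuation. In general, $R_0(k)$ is compact and holomorphic in $\Re k>0$. Thus \eqref{agmon} and the analytic Fredholm theorem show that at most countably many $k>0$ fail to be regular.

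\paragraph*{Boundary experiments.}
The following hypothesis is in force only when boundary data are discussed.

\begin{assum}\label{Abd}
The potentials vanish outside a Lipschitz domain $\Omega\subset B$. Moreover, $k\geqslant0$, and $k^2$ is not a Dirichlet eigenvalue of $-\Delta+q_i$ in $\Omega$ for $i=1,2$.
\end{assum}

The Dirichlet-to-Neumann maps $\Lambda_i\colon H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ of \eqref{pde} are then well defined. If $u_i\in H^1(\Omega)$ solves \eqref{pde} in state $i$, Green's formula gives Alessandrini's identity
\begin{equation}\label{aless}
 \big\langle(\Lambda_1-\Lambda_2)\,u_2|_{\partial\Omega},\,u_1|_{\partial\Omega}\big\rangle=\int_\Omega V u_1u_2\dd x ,
\end{equation}
where the pairing is bilinear. In particular, $\Lambda_1-\Lambda_2$ is compact.

\section{Scattering operators}\label{ops}

For $k\in\C$, define $\mathcal H(k)\colon L^2(\Sp^{n-1})\to L^2(B)$ and $\mathcal H^\sharp(k)\colon L^2(B)\to L^2(\Sp^{n-1})$ by
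\[
 \mathcal H(k)g\,(x):=\int_{\Sp^{n-1}}e^{\mathrm ikx\cdot\theta}g(\theta)\dd\theta,\qquad
 \mathcal H^\sharp(k)f\,(\theta):=\int_Be^{-\mathrm ikx\cdot\theta}f(x)\dd x .
\]
Both are entire in $k$, and $\mathcal H^\sharp=\mathcal H^*$ for real $k$. Up to a nonzero factor depending only on $n$ and $k$, the far field operator at a regular wavenumber is
\[
 F_i(k):=\mathcal H^\sharp\, q_i\,(I+R_0q_i)^{-1}\,\mathcal H .
\]
The scattering matrix is $I-2\mathrm i\,b(k)F_i(k)$, where $b(k):=\frac14(2\pi)^{1-n}k^{n-2}$. Since $q(I+R_0q)^{-1}=(I+qR_0)^{-1}q$, the difference of the data admits the factorization
\begin{equation}\label{factF}
 F_1-F_2=\mathcal H^\sharp\, T\,\mathcal H,\qquad T:=(I+q_1R_0)^{-1}\,V\,(I+R_0q_2)^{-1}.
\end{equation}

We need to move $k$ over the whole complex plane, whereas $R_0$ has a branch point when $n$ is even. To remove it, write $H^{(1)}_\nu=J_\nu+\mathrm iY_\nu$ and recall that
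\[
 Y_\nu(z)=\frac{2\epsilon}{\pi}\,J_\nu(z)\log z+z^{-\nu}y_\nu(z^2),\qquad
 \frac14\Big(\frac{k}{2\pi|x|}\Big)^\nu J_\nu(k|x|)=b(k)\int_{\Sp^{n-1}}e^{\mathrm ikx\cdot\theta}\dd\theta .
\]
Here $y_\nu$ is entire, $\epsilon=1$ for even $n$, and $\epsilon=0$ for odd $n$. It follows that
\begin{equation}\label{split}
 R_0(k)=G(k)+a(k)\,\mathcal H(k)\mathcal H^\sharp(k),\qquad a(k):=b(k)\Big(\mathrm i-\frac{2\epsilon}{\pi}\log k\Big),
\end{equation}
where the convolution kernel of $G(k)$ has the form
\[
 |x|^{2-n}g_0(k^2|x|^2)+\epsilon\,k^{n-2}g_1(k^2|x|^2)\log|x| .
\]
The functions $g_0,g_1$ are entire and real on the real axis. This kernel and its gradient are locally integrable. Hence $G(k)\colon L^2(B)\to H^1(B)$ is an even entire function of $k$, and $G(k)$ is selfadjoint on $L^2(B)$ for real $k$.

Wherever the inverses exist, define the reactance operators $K_i(k):=\mathcal H^\sharp q_i(I+Gq_i)^{-1}\mathcal H$. As in \eqref{factF},
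\begin{equation}\label{factK}
 K_1-K_2=\mathcal H^\sharp\,(I+A_1)^{-1}\,V\,(I+A_2)^{-1}\,\mathcal H,\qquad A_1:=q_1G,\quad A_2:=Gq_2 .
\end{equation}
When $F_i$ and $K_i$ are both defined, the resolvent identity and \eqref{split} give $K_i-F_i=aK_iF_i=aF_iK_i$. Thus $(I+aK_1)F_1=K_1$ and $F_2(I+aK_2)=K_2$, so that
\begin{equation}\label{KF}
 K_1-K_2=(I+aK_1)\,(F_1-F_2)\,(I+aK_2).
\end{equation}

\section{Properties of operators}\label{prop}

\begin{lemma}\label{herg}
For all $k\in\C$ one has $\|\mathcal H(k)\|+\|\mathcal H^\sharp(k)\|\leqslant Ce^{R|k|}$. For every integer $L\geqslant1$,
\begin{equation}\label{taylor}
 s_j(\mathcal H(k))\leqslant Ce^{R|k|}\Big(\frac{eR|k|}{L}\Big)^L\qquad\text{whenever } j>CL^{n-1}.
\end{equation}
For real $k\geqslant2$ and $s\in\{0,1\}$,
\begin{equation}\label{real}
 \|\mathcal H(k)\|^2\leqslant Ck^{1-n},\qquad \|G(k)\|_{L^2(B)\to H^s(B)}\leqslant Ck^{s-1}\log k .
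\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from the size of the kernels. Next, replace $e^{\mathrm ikx\cdot\theta}$ by its Taylor polynomial of degree $L-1$. The error is at most $e^{R|k|}(R|k|)^L/L!$. The resulting operator has rank at most $CL^{n-1}$, because this bounds the dimension of the polynomials of degree less than $L$ restricted to $\Sp^{n-1}$. This proves \eqref{taylor}.

For $k>0$, \eqref{split} gives $b(k)\mathcal H\mathcal H^*=(R_0-R_0^*)/2\mathrm i$. The operator $R_0^*$ has the conjugate kernel and therefore also obeys \eqref{agmon}. Both estimates in \eqref{real} follow.
\end{proof}

The next lemma is where the absence of a sign condition is dealt with. It will be applied in dimensions $n$ and $n-1$.

\begin{lemma}\label{count}
Let $d\geqslant2$, and let $\mathcal H_d$ be the operator $\mathcal H$ in dimension $d$. Suppose that $W\in L^\infty(\R^d)$ vanishes for $|x|>R$ and that $\|W\|_\infty\leqslant M'$. For $\kappa\geqslant2$ set
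\[
 X:=\kappa^{d-1}\,\mathcal H_d(\kappa)^*\,W\,\mathcal H_d(\kappa),\qquad \beta:=\int_{|\xi|<\kappa}\frac{|\widehat W(\xi)|^2}{|\xi|}\dd\xi .
\]
Then there is $c=c(d,R,M')>0$ such that $s_j(X)\geqslant c\beta$ for $1\leqslant j\leqslant c\beta\kappa^{d-1}$.
\end{lemma}

\begin{proof}
By \eqref{real}, $\|X\|\leqslant C_0$. The Hilbert--Schmidt norm of $\mathcal H_d(\kappa)$ does not depend on $\kappa$. After enlarging $C_0$, we therefore also have $\sum_js_j(X)\leqslant C_0\kappa^{d-1}$.

The kernel of $X$ is $\kappa^{d-1}\widehat W(\kappa(\theta-\theta'))$. The image of $\dd\theta\dd\theta'$ under the map $\eta=\theta-\theta'$ is rotation invariant. Writing $|\eta|=2\sin(\gamma/2)$, with $\gamma$ the angle between $\theta$ and $\theta'$, one finds that its density on $|\eta|<2$ is
\[
 |\Sp^{d-2}|\,|\eta|^{-1}\big(1-|\eta|^2/4\big)^{(d-3)/2}.
\]
Keeping only the region $|\eta|<1$ gives $\sum_js_j(X)^2\geqslant c_0\beta\kappa^{d-1}$.

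Put $t:=c_0\beta/(2C_0)$. The singular values below $t$ contribute at most $t\sum_js_j(X)\leqslant\frac12c_0\beta\kappa^{d-1}$ to the sum of squares. Each of the others contributes at most $C_0^2$, so there are at least $c_0\beta\kappa^{d-1}/(2C_0^2)$ of them.
\end{proof}

Fix an even integer $p>n$. As $G$ is entire with values in the bounded operators $L^2(B)\to H^1(B)$, the operators $A_i(k)^p$ are entire with values in the trace class. Hence
\[
 D(k):=\det\big(I-A_1(k)^p\big)\,\det\big(I-A_2(k)^p\big)
\]
is an entire function. Where $D(k)\neq0$ we have
\begin{equation}\label{inv}
 (I+A_i)^{-1}=\Big(\sum_{l=0}^{p-1}(-A_i)^l\Big)(I-A_i^p)^{-1},
\end{equation}
so that $K_1$ and $K_2$ are defined and holomorphic there.

\begin{lemma}\label{det}
Let $Z$ be a trace class operator on $L^2(B)$ such that $I-Z$ is invertible. Then for all $m\geqslant1$,
\[
 |\det(I-Z)|\ \pi_m\big((I-Z)^{-1}\big)\leqslant\prod_{j\geqslant1}\big(1+s_j(Z)\big).
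\]
\end{lemma}

\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

The point of the following estimate is that a single factor $D$ removes the poles of minors of every order.

\begin{lemma}\label{growth}
If $D(k)\ne0$, then for all $m\geqslant1$,
\begin{equation}\label{minor}
 |D(k)|\ \pi_m\big(K_1(k)-K_2(k)\big)\leqslant\exp\big(Cm\jk+C\jk^n\big).
\end{equation}
Moreover, $D(k)\to1$ as $k\to+\infty$ along the real axis.
\end{lemma}

\begin{proof}
We first show that for all $k\in\C$,
\begin{equation}\label{sG}
 \|G(k)\|\leqslant e^{C\jk},\qquad s_j(G(k))\leqslant Cj^{-1/n}\quad\text{for } j\geqslant C\jk^{n-1}.
\end{equation}
For $|k|\leqslant1$ this holds because $G(k)$ is uniformly bounded from $L^2(B)$ to $H^1(B)$. For $|k|\geqslant1$ we may assume $0\leqslant\arg k<\pi$, since $G$ is even. Then $|a(k)|\leqslant C|k|^{n-1}$, and the norm bound follows from \eqref{agmon}, \eqref{split} and Lemma~\ref{herg}. The same facts and \eqref{sv} give
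\[
 s_{2j-1}(G(k))\leqslant Cj^{-1/n}+e^{C\jk}s_j(\mathcal H(k)).
\]
Apply \eqref{taylor} with the largest admissible $L$, which is comparable to $j^{1/(n-1)}$. When $j/\jk^{n-1}$ is large enough, $L/\jk$ is so large that the last term is at most $e^{-L}\leqslant Cj^{-1/n}$. This proves \eqref{sG}.

By \eqref{sv}, $s_{p(j-1)+1}(A_i^p)\leqslant M^ps_j(G)^p$. Splitting the sum at $j=C\jk^{n-1}$ and using $p>n$, we obtain
\[
 \sum_j\log\big(1+s_j(A_i^p)\big)\leqslant p\sum_j\log\big(1+M^ps_j(G)^p\big)\leqslant C\jk^{n-1}\jk+C\sum_jj^{-p/n}\leqslant C\jk^n .
\]
Now insert \eqref{inv} into \eqref{factK}. Apart from the two inverses $(I-A_i^p)^{-1}$, every factor has norm at most $e^{C\jk}$. The submultiplicativity of $\pi_m$ and Lemma~\ref{det} yield \eqref{minor}.

For real $k\geqslant2$, \eqref{real} gives $s_j(G)\leqslant C\min\{k^{-1},j^{-1/n}\}\log k$. The trace norm of $A_i^p$ is therefore $O\big(k^{n-p}(\log k)^p\big)$. This tends to zero, and so $D(k)\to1$.
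\end{proof}

The last two lemmas concern a fixed wavenumber. The first of them uses the solutions of Sylvester and Uhlmann~\cite{SU}, constructed with H\"ahner's periodic Green operator~\cite{Hahner}.

\begin{lemma}\label{cgo}
Let $n\geqslant3$ and $k\geqslant0$. There are constants $c,C$, depending on $n,R,M,k$, with the following property. For every $\tau\geqslant C\delta^{-2}$ there are operators $U_1,U_2\colon L^2(\Sp^{n-2})\to L^2(B')$ of norm at most $e^{C\tau}$ such that
\begin{itemize}
\item[(i)] for every $g$, the functions $\overline{U_1g}$ and $U_2g$ solve \eqref{pde} in $B'$, in states $1$ and $2$ respectively;
\item[(ii)] $s_j(U_1^*VU_2)\geqslant c\delta^2$ for $1\leqslant j\leqslant c\delta^2\tau^{n-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa:=(\tau^2+k^2)^{1/2}$. Since $\delta$ is bounded above, taking $C$ large makes both $\tau$ and $\tau\delta$ as large as needed. In particular,
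\[
 \int_{|\xi|<\kappa}\frac{|\widehat V|^2}{|\xi|^2}\dd\xi\geqslant\delta^2-\kappa^{-2}\|\widehat V\|_{L^2}^2\geqslant\frac{\delta^2}{2}.
\]
For $\varphi\geqslant0$ one has $\int_{\Sp^{n-1}}\int_{\omega^\perp}\varphi\dd\xi\dd\omega=|\Sp^{n-2}|\int_{\R^n}\varphi\,|\xi|^{-1}\dd\xi$. Hence there is a unit vector $\omega$ with
\begin{equation}\label{dir}
 \int_{\omega^\perp\cap\{|\xi|<\kappa\}}\frac{|\widehat V|^2}{|\xi|}\dd\xi\geqslant c\delta^2 .
\end{equation}
Choose coordinates $x=(x_1,x')$ with $\omega=e_1$, and define $E\colon L^2(\Sp^{n-2})\to L^2(B')$ by
\[
 Eg\,(x):=\kappa^{(n-2)/2}\int_{\Sp^{n-2}}e^{\mathrm i\kappa x'\cdot\theta}g(\theta)\dd\theta .
\]
By \eqref{real} in dimension $n-1$ and with radius $2R$, we have $\|E\|\leqslant C$. Furthermore, $E^*VE$ is the operator $X$ of Lemma~\ref{count} for $d=n-1$ and $W(x')=\int V(x_1,x')\dd x_1$. Here $\widehat W(\xi')=\widehat V(0,\xi')$ and $\|W\|_\infty\leqslant4RM$. Thus \eqref{dir} gives
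\begin{equation}\label{EVE}
 s_j(E^*VE)\geqslant c\delta^2\qquad\text{for } 1\leqslant j\leqslant c\delta^2\tau^{n-2}.
\end{equation}

Consider the conjugated operators
\[
 P_\pm:=e^{\mp\tau x_1}(\Delta+k^2)e^{\pm\tau x_1}=\Delta\pm2\tau\partial_1+\kappa^2 ,
\]
which annihilate the range of $E$. The functions $e^{\mathrm i\alpha\cdot x}$, $\alpha\in R^{-1}(\mathbb Z^n+\frac12e_1)$, form an orthogonal basis of $L^2$ on the cube $(-\pi R,\pi R)^n\supset B'$. On these functions $P_\pm$ acts by the factor $\kappa^2-|\alpha|^2\pm2\mathrm i\tau\alpha_1$, whose modulus is at least $\tau/R$. Extend a function on $B'$ by zero, divide its coefficients by this factor, and restrict to $B'$. This defines operators $\mathcal G_\pm$ on $L^2(B')$ with $\|\mathcal G_\pm\|\leqslant R/\tau$ and $P_\pm\mathcal G_\pm f=f$ in the sense of distributions. For $\tau\geqslant2RM$ we may set
\[
 U_1:=e^{-\tau x_1}(I-\mathcal G_-\bar q_1)^{-1}E,\qquad U_2:=e^{\tau x_1}(I-\mathcal G_+q_2)^{-1}E .
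\]
These operators satisfy (i) and the norm bound. The exponential weights cancel in $U_1^*VU_2$, so that $\|U_1^*VU_2-E^*VE\|\leqslant C/\tau$. When $\tau\delta^2$ is large enough, (ii) follows from \eqref{EVE}.
\end{proof}

\begin{lemma}\label{runge}
Let $k>0$. For each integer $L\geqslant2$ there is a linear map $Q_L$, from the solutions $w\in L^2(B')$ of $(\Delta+k^2)w=0$ into $L^2(\Sp^{n-1})$, such that
\[
 \|w-\mathcal H(k)Q_Lw\|_{L^2(B)}\leqslant C2^{-L}\|w\|_{L^2(B')},\qquad \|Q_L\|\leqslant e^{CL\log L},
\]
where $C$ depends on $n,R,k$.
\end{lemma}

\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

\section{Decay of the singular values}\label{low}

\begin{theorem}\label{main}
Let $n\geqslant2$. Under Assumption~\ref{A}, there is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension zero with the following property. Every $k\in(0,\infty)\setminus\mathcal E$ is regular, and there are $c,C>0$, depending on $q_1,q_2,k$, such that for all $j\geqslant1$,
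\begin{equation}\label{twosided}
 \exp\big(-Cj^{\frac1{n-1}}\log(j+1)\big)\ \leqslant\ s_j\big(F_1(k)-F_2(k)\big)\ \leqslant\ C\exp\big(-c\,j^{\frac1{n-1}}\log(j+1)\big).
\end{equation}
The upper bound holds at every regular wavenumber.
\end{theorem}

\begin{proof}
By \eqref{factF}, $s_j(F_1-F_2)\leqslant\|\mathcal H^\sharp T\|\,s_j(\mathcal H)$. The upper bound follows from \eqref{taylor} with $L$ comparable to $j^{1/(n-1)}$. The lower bound is proved in four steps. Constants may now depend on $q_1$ and $q_2$, but never on the large integer $N$.

\medskip
\noindent\textbf{Step 1 (a large minor at high frequency).}
By \eqref{real}, $\|A_i(N)\|=O(N^{-1}\log N)$. Hence \eqref{factK} and \eqref{real} give, in operator norm,
\[
 N^{n-1}\big(K_1(N)-K_2(N)\big)=N^{n-1}\mathcal H(N)^*V\mathcal H(N)+O(N^{-1}\log N).
\]
Apply Lemma~\ref{count} with $d=n$, $W=V$ and $\kappa=N$. As $V\neq0$, the number $\beta$ is bounded below for large $N$. So there is $c_1>0$ such that for all large $N$,
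\[
 s_m\big(K_1(N)-K_2(N)\big)\geqslant c_1N^{1-n},\qquad m=m_N:=\lfloor c_1N^{n-1}\rfloor .
\]
Let $\phi_1,\dots,\phi_m$ and $\psi_1,\dots,\psi_m$ be orthonormal right and left singular vectors for the $m$ largest singular values of $K_1(N)-K_2(N)$. With these vectors held fixed, define
\[
 f_N(k):=D(k)\,\det\Big[\big((K_1(k)-K_2(k))\phi_l,\ \psi_{l'}\big)_{L^2(\Sp^{n-1})}\Big]_{l,l'=1}^m .
\]
By Lemma~\ref{growth}, the zeros of $D$ are isolated and $f_N$ is bounded near each of them. Thus $f_N$ extends to an entire function. For large $N$ we have $|f_N(N)|\geqslant\frac12(c_1N^{1-n})^m$. Together with \eqref{minor}, this gives a constant $C_1$ such that
\begin{equation}\label{fN}
 |f_N(N)|\geqslant e^{-C_1N^n},\qquad |f_N(k)|\leqslant e^{C_1N^n}\quad\text{for } |k-N|\leqslant8N .
\end{equation}

\medskip
\noindent\textbf{Step 2 (minimum modulus).}
Let $Z_N$ be the list of zeros of $f_N$ in the disc $|k-N|\leqslant4N$, repeated according to multiplicity. Jensen's formula and \eqref{fN} give $\#Z_N\leqslant2C_1N^n/\log2$. Write
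\[
 f_N(k)=h(k)\prod_{z\in Z_N}\frac{k-z}{4N}.
\]
The product has modulus at least one on the circle $|k-N|=8N$, and at most one at $k=N$. By the maximum principle, $h$ satisfies both inequalities in \eqref{fN}. The function $C_1N^n-\log|h|$ is therefore nonnegative and harmonic for $|k-N|<4N$, and it is at most $2C_1N^n$ at the center. Harnack's inequality gives $|h(k)|\geqslant e^{-5C_1N^n}$ for $|k-N|\leqslant2N$. Consequently, for each integer $r\geqslant1$,
\begin{equation}\label{minmod}
 |f_N(k)|\geqslant\exp\big(-CrN^n\log N\big)\qquad\text{if } |k-N|\leqslant2N\ \text{ and }\ \operatorname{dist}(k,Z_N)\geqslant N^{-r}.
\end{equation}

\medskip
\noindent\textbf{Step 3 (the exceptional set).}
Let $\mathcal E_r$ be the set of $k>0$ such that $\operatorname{dist}(k,Z_N)<N^{-r}$ for infinitely many $N$. For every $N_0$, this set is covered by the discs of radius $N^{-r}$ about the points of $Z_N$, $N\geqslant N_0$. Since $\sum_NN^{n-r\sigma}$ converges for $\sigma>(n+1)/r$, the Hausdorff dimension of $\mathcal E_r$ is at most $(n+1)/r$. Let $\mathcal E_0$ be the countable set of $k>0$ that are zeros of $D$ or are not regular. Then
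\[
 \mathcal E:=\mathcal E_0\cup\bigcap_{r\geqslant1}\mathcal E_r
\]
has Hausdorff dimension zero.

\medskip
\noindent\textbf{Step 4 (return to a fixed wavenumber).}
Fix $k\in(0,\infty)\setminus\mathcal E$, and let the constants depend on $k$ as well. There is an $r\geqslant1$ with $k\notin\mathcal E_r$, so \eqref{minmod} applies for all large $N$. Write $\sigma_j:=s_j(K_1(k)-K_2(k))$. Since $|f_N(k)|\leqslant|D(k)|\,\sigma_1\cdots\sigma_m$, we obtain
\[
 \sigma_1\cdots\sigma_{m_N}\geqslant\exp\big(-CN^n\log N\big)\qquad\text{for all large } N.
\]
In particular, every $\sigma_j$ is positive. Let $j$ be so large that $\sigma_j\leqslant1$, and take the least $N$ with $m_N\geqslant2j$. Then $N$ is comparable to $j^{1/(n-1)}$, and
\[
 \sigma_1\cdots\sigma_{m_N}\leqslant(1+\sigma_1)^{m_N}\,\sigma_j^{\,m_N/2}.
\]
As $m_N$ is comparable to $N^{n-1}$, it follows that $\sigma_j\geqslant\exp(-CN\log N)$ for all large $j$. Finally, \eqref{KF} gives $\sigma_j\leqslant Cs_j(F_1(k)-F_2(k))$. This proves the lower bound in \eqref{twosided} for large $j$. The finitely many remaining indices are covered by enlarging $C$.
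\end{proof}

\begin{rem}\label{born}
If $A_1$ and $A_2$ are replaced by zero, then $D\equiv1$ and the right-hand side of \eqref{factK} becomes $\mathcal H^\sharp V\mathcal H$. The same proof thus gives \eqref{twosided} for the Helmholtz Toeplitz operator $\mathcal H(k)^*V\mathcal H(k)$, for every nonzero bounded symbol of compact support and all $k>0$ outside a set of Hausdorff dimension zero.
\end{rem}

In three or more dimensions, a weaker exponent is available with no exceptional set.

\begin{theorem}\label{fixed}
Let $n\geqslant3$, and suppose that Assumption~\ref{A} holds.
\begin{itemize}
\item[(a)] Under Assumption~\ref{Abd}, there is $C=C(n,R,M,k,\Omega)$ such that
\begin{equation}\label{dn}
 s_j(\Lambda_1-\Lambda_2)\geqslant\exp\big(-C\delta^{-2}j^{\frac1{n-2}}\big),\qquad j\geqslant1 .
\end{equation}
\item[(b)] For every regular $k>0$, there is $C=C(q_1,q_2,k)$ such that
\[
 s_j\big(F_1(k)-F_2(k)\big)\geqslant\exp\big(-Cj^{\frac1{n-2}}\log(j+1)\big),\qquad j\geqslant1 .
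\]
\end{itemize}
\end{theorem}

\begin{proof}
Given $j$, set $\tau:=C_2\delta^{-2}j^{1/(n-2)}$. Since $\delta$ is bounded above, we can choose $C_2=C_2(n,R,M,k)$ so large that $\tau\geqslant2$, that Lemma~\ref{cgo} applies, and that $j\leqslant c\delta^2\tau^{n-2}$ and $c\delta^2\geqslant2/\tau$ with the constant $c$ of that lemma. Then
\begin{equation}\label{Y}
 s_j(U_1^*VU_2)\geqslant2/\tau .
\end{equation}

(a) By interior elliptic regularity, solutions of \eqref{pde} in $B'$ satisfy $\|u\|_{H^1(B)}\leqslant C\|u\|_{L^2(B')}$. Hence the maps $g\mapsto U_ig|_{\partial\Omega}\in H^{1/2}(\partial\Omega)$ have norm at most $e^{C\tau}$. Identity \eqref{aless} reads
\[
 (U_1^*VU_2\,g,\ g')=\big\langle(\Lambda_1-\Lambda_2)\,U_2g|_{\partial\Omega},\ \overline{U_1g'}|_{\partial\Omega}\big\rangle .
\]
By \eqref{sv} and \eqref{Y}, $2/\tau\leqslant e^{C\tau}s_j(\Lambda_1-\Lambda_2)$. This implies \eqref{dn}.

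(b) Define incident fields in $B'$ by
\[
 W_1g:=U_1g+\overline{\Phi_k}*(\bar q_1U_1g),\qquad W_2g:=U_2g+\Phi_k*(q_2U_2g).
\]
They solve the free Helmholtz equation in $B'$, and $\|W_i\|\leqslant e^{C\tau}$. After restriction to $B$, we have $W_1=(I+q_1R_0)^*U_1$ and $W_2=(I+R_0q_2)U_2$. With $T$ as in \eqref{factF}, it follows that $U_1^*VU_2=W_1^*TW_2$.

Apply Lemma~\ref{runge} with $L=\lceil C_3\tau\rceil$, and replace each $W_i$ by $\mathcal HQ_LW_i$. If $C_3$ is large enough, then
\[
 \big\|U_1^*VU_2-(Q_LW_1)^*(F_1-F_2)\,Q_LW_2\big\|\leqslant C2^{-L}e^{C\tau}\leqslant1/\tau .
\]
Together with \eqref{Y} and the bound on $\|Q_L\|$, this gives $1/\tau\leqslant e^{C\tau\log\tau}s_j(F_1-F_2)$, as required.
\end{proof}

\section{Applications}\label{cons}

The first application takes free space as the reference state.

\begin{coro}[Phase shifts]
Let $q\neq0$ be a real, bounded, compactly supported potential in $\R^n$, $n\geqslant2$. For all $k>0$ outside a set of Hausdorff dimension zero, the number of eigenvalues $\lambda$ of the scattering matrix with $|\lambda-1|>\varepsilon$, counted with multiplicity, lies between two positive multiples of
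\[
 \Big(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big)^{n-1}
\]
for all sufficiently small $\varepsilon$.
\end{coro}

\begin{proof}
Take $q_1=q$ and $q_2=0$. The scattering matrix is unitary, so the nonzero numbers $|\lambda-1|$ are the nonzero singular values of $2b(k)F_1(k)$. It remains to invert \eqref{twosided}.
\end{proof}

\begin{coro}[Uniqueness modulo finite rank]\label{rank}
Let $n\geqslant3$, and let $q_1,q_2$ be bounded and compactly supported. Each of the following conditions implies $q_1=q_2$.
\begin{itemize}
\item[(a)] Assumption~\ref{Abd} holds, and $\Lambda_1-\Lambda_2$ has finite rank.
\item[(b)] For one regular $k>0$ and two nonempty open sets $\Gamma,\Gamma'\subset\Sp^{n-1}$, the operator $g\mapsto\big((F_1-F_2)g\big)|_{\Gamma'}$ has finite rank on $L^2(\Gamma)$.
\end{itemize}
\end{coro}

\begin{proof}
Case (a) follows from \eqref{dn}. For (b), note that $\mathcal H^*f$ is real analytic on $\Sp^{n-1}$ for every $f\in L^2(B)$. Hence $\mathcal HL^2(\Gamma)$ and $\mathcal HL^2(\Gamma')$ are both dense in the range of $\mathcal H$. If the restricted operator has rank $r$, every determinant of order $r+1$ with entries $(Tw_l,w'_{l'})$ vanishes for $w_l\in\mathcal HL^2(\Gamma)$ and $w'_{l'}\in\mathcal HL^2(\Gamma')$. By continuity, the same holds on the whole range of $\mathcal H$. By \eqref{factF}, $F_1-F_2$ has rank at most $r$, and Theorem~\ref{fixed}(b) forces $V=0$.
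\end{proof}

\begin{coro}[Stability under errors of low rank]\label{stab}
Let $n\geqslant3$ and $\|q_i\|_\infty\leqslant M$, and suppose that Assumption~\ref{Abd} holds. If $\|\Lambda_1-\Lambda_2-Z\|\leqslant\varepsilon$ for some $0<\varepsilon<1$ and some bounded operator $Z$ of rank at most $r$, then
\[
 \|q_1-q_2\|_{H^{-1}(\R^n)}^2\leqslant C\,\frac{(r+1)^{1/(n-2)}}{\log(1/\varepsilon)} ,
\]
where $C=C(n,R,M,k,\Omega)$ is independent of $r$, $\varepsilon$ and the norm of $Z$.
\end{coro}

\begin{proof}
The hypothesis gives $s_{r+1}(\Lambda_1-\Lambda_2)\leqslant\varepsilon$. If $q_1\ne q_2$, compare this with \eqref{dn}.
\end{proof}

For $r=0$ this is an estimate of Alessandrini's type. In general, the bound still tends to zero when the data are corrupted without limit on $o\big((\log(1/\varepsilon))^{n-2}\big)$ unknown channels.

\begin{rem}
At a fixed frequency, an acoustic medium with refractive index $\mathsf n_i$ corresponds to $q_i=k^2(1-\mathsf n_i)$. Theorem~\ref{fixed} and Corollaries~\ref{rank} and~\ref{stab} therefore apply to such media.

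Likewise, let $\gamma_1\neq\gamma_2$ be positive conductivities in $C^2(\overline\Omega)$ that agree near $\partial\Omega$. Set $k=0$ and $q_i=\gamma_i^{-1/2}\Delta\gamma_i^{1/2}$ in $\Omega$. The two conductivity Dirichlet-to-Neumann maps differ by $\gamma_1^{1/2}(\Lambda_1-\Lambda_2)\gamma_1^{1/2}$. Moreover $q_1\neq q_2$, since otherwise $\gamma_1^{1/2}$ and $\gamma_2^{1/2}$ would solve the same uniquely solvable Dirichlet problem. For $n\geqslant3$, this difference thus has infinite rank and obeys \eqref{dn} up to a constant factor.
\end{rem}

\section{Conclusion}

This study shows that a localized change of arbitrary sign, in an arbitrary bounded background of compact support, is sensed by as many far field experiments as a change of one sign, up to a constant factor. The statement holds in every dimension $n\geqslant2$ and at all wavenumbers outside a set of Hausdorff dimension zero. For $n\geqslant3$, the difference of the data has infinite rank at every regular wavenumber, and the inverse problem tolerates errors of low rank and unlimited size.

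Three points are not resolved. (a) We do not know whether the exceptional set in Theorem~\ref{main} can contain a regular wavenumber. (b) The constants in the two exponents of \eqref{twosided} are not shown to agree, so the theorem gives the order of decay rather than an asymptotic formula. (c) We do not claim that the exponent $1/(n-2)$ in Theorem~\ref{fixed} is optimal. In particular, it remains open whether it can be replaced by $1/(n-1)$ at zero frequency.

\appendix

\section{Proof of Lemma~\ref{det}}\label{appA}

Suppose first that $Z$ has finite rank. Choose a subspace of finite dimension $d$ that contains the ranges of $Z$ and $Z^*$, together with $m$ further orthonormal vectors orthogonal to both ranges. This subspace reduces $Z$, and $Z$ vanishes on its orthogonal complement. Owing to the $m$ additional vectors, $\pi_m((I-Z)^{-1})$ can be computed on this subspace, as can $\det(I-Z)$.

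Let $\sigma_1\geqslant\dots\geqslant\sigma_d>0$ be the singular values of $I-Z$ on the subspace. Then
\[
 |\det(I-Z)|\ \pi_m\big((I-Z)^{-1}\big)=\frac{\sigma_1\cdots\sigma_d}{\sigma_{d-m+1}\cdots\sigma_d}=\sigma_1\cdots\sigma_{d-m}.
\]
Since $\sigma_j\leqslant1+s_j(Z)$ by \eqref{sv}, the claim follows. In general, approximate $Z$ in trace norm by truncating its singular value decomposition. The left-hand side converges, while the right-hand side for each truncation is at most the full product. \qed

\section{Proof of Lemma~\ref{runge}}\label{appB}

Let $\{Y_{l\mu}\}$ be an orthonormal basis of spherical harmonics, where $l$ is the degree, and set
\[
 \varphi_l(r):=\Gamma(l+\nu+1)\,(2/k)^{l+\nu}\,r^{-\nu}J_{l+\nu}(kr).
\]
The power series of the Bessel function gives $\varphi_l(r)=r^l(1+O(1/l))$ as $l\to\infty$, uniformly for $r\leqslant2R$. The functions $w_{l\mu}(x):=\varphi_l(|x|)Y_{l\mu}(x/|x|)$ are orthogonal in both $L^2(B)$ and $L^2(B')$. Their norms in these spaces are comparable to $R^l(l+1)^{-1/2}$ and $(2R)^l(l+1)^{-1/2}$ respectively, uniformly in $l\geqslant0$.

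Every solution $w\in L^2(B')$ has an expansion $w=\sum c_{l\mu}w_{l\mu}$. By the Funk--Hecke formula,
\[
 \mathcal H(k)Y_{l\mu}=h_l\,w_{l\mu},\qquad h_l=\frac{2\pi^{n/2}\,(\mathrm ik/2)^l}{\Gamma(l+n/2)} .
\]
Define $Q_Lw:=\sum_{l<L}\sum_\mu h_l^{-1}c_{l\mu}Y_{l\mu}$. Then $w-\mathcal HQ_Lw$ consists of the terms with $l\geqslant L$. For each of them, the ratio of the two norms is at most $C2^{-L}$, which proves the first estimate. By orthogonality and Stirling's formula,
\[
 \|Q_L\|\leqslant C\max_{l<L}\,|h_l|^{-1}(2R)^{-l}(l+1)^{1/2}\leqslant e^{CL\log L},
\]
which is the second. \qed

\end{document}
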